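\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}
\usepackage[parfill]{parskip}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of Bounds on the\\ Ordered Size Ramsey Number of Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P_n$ be the path with $n$ edges whose vertices appear in increasing order.
The \emph{ordered size Ramsey number} $\tilde r(P_r,P_s)$ is the fewest edges that a vertex-ordered graph can have if each of its red-blue edge-colorings yields a red $P_r$ or a blue $P_s$.
Balogh, Clemen, Heath, and Lavrov~\cite{BCHL} proved that $\frac18r^2s\le\tilde r(P_r,P_s)\le Cr^2s(\log s)^3$ for $2\le r\le s$.
We give a short, self-contained proof of their theorem, in which the upper bound comes from one random graph and a greedy path.
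The proof gives the stronger estimates $\frac13r^2s\le\tilde r(P_r,P_s)\le Cr^2s\log r\log s$.
\end{abstract}

\section{Introduction}

A basic problem of Ramsey theory is to decide how large a graph must be before every two-coloring of its edges produces a monochromatic copy of a given graph.
Measuring the host graph by its number of edges leads to the \emph{size Ramsey number} of Erd\H{o}s, Faudree, Rousseau, and Schelp~\cite{EFRS}.

For paths, the answer depends on whether the edges have directions.
Beck~\cite{B} proved that $O(n)$ edges are enough to force an undirected path of length $n$.
Forcing a directed path takes $\Omega(n^2)$ edges, as Reimer~\cite{Re} showed.
When the host must be an oriented graph, the correct order is $n^2\log n$, by the work of Buci\'c, Letzter, and Sudakov~\cite{BLS} and of Letzter and Sudakov~\cite{LS}.

Our hosts are \emph{ordered graphs}, that is, simple graphs with a linearly ordered vertex set.
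A copy of the \emph{ordered path} $P_n$ is a sequence of vertices $v_0<v_1<\dots<v_n$ in which consecutive terms are adjacent.
We write $\tilde r(P_r,P_s)$ for the least size of an ordered graph whose edges cannot be colored red and blue without creating a red $P_r$ or a blue $P_s$.
By the graph form of the Erd\H{o}s--Szekeres Theorem~\cite{ESz}, the complete graph on $rs+1$ vertices is such a graph.
Balogh, Clemen, Heath, and Lavrov~\cite{BCHL} found much sparser examples. Their main theorem states that
\begin{equation}\label{eq:BCHL}
	\frac18r^2s\le\tilde r(P_r,P_s)\le Cr^2s(\log s)^3
\end{equation}
for all $2\le r\le s$, with an absolute constant $C$.

The purpose of this paper is to give a simpler proof of~\eqref{eq:BCHL}. The argument also improves both sides.

\begin{theorem}
	\label{thm:main}
	There is an absolute constant $C>0$ such that, whenever $2\le r\le s$,
	\[
		\frac13r^2s\le\tilde r(P_r,P_s)\le Cr^2s\log r\log s.
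	\]
\end{theorem}

Section~\ref{sec:upper} contains the upper bound.
As in~\cite{BCHL}, a pigeonhole argument in the style of Seidenberg~\cite{Se} reduces the problem to finding a sparse graph in which every set containing a $1/r$ fraction of the vertices spans a $P_s$.
The proof in~\cite{BCHL} builds a separate random graph at each dyadic scale, shows that it joins any two large nearby sets, and then runs an induction over the scales in which a family of paths is repeatedly pruned and merged.
We need neither the scales, nor the expansion property, nor the merging.
We take a single random graph, discard a few vertices of the given set in one pass, and then always step to the nearest earlier neighbor that remains.

Graphs in which all large sets span long paths are called \emph{depth-robust}, and go back to Erd\H{o}s, Graham, and Szemer\'edi~\cite{EGS}.
For fixed $r$, the bound $\tilde r(P_r,P_s)=O(s\log s)$ can already be deduced from the refinement of their work by Alwen, Blocki, and Pietrzak~\cite{ABP}, which also relies on expansion at every scale.
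The idea of judging a vertex by the densities of the intervals next to it comes from~\cite{EGS}; a one-sided version was used by Gopalan, Jayram, Krauthgamer, and Kumar~\cite{GJKK} to estimate how far a sequence is from being sorted.
Edge probabilities roughly proportional to the inverse of the distance have been used for related purposes by Alwen, Blocki, and Harsha~\cite{ABH} and by Cs\'oka and Grabowski~\cite{CG}.
Our contribution is the greedy analysis of this model.

Section~\ref{sec:lower} contains the lower bound.
Like Reimer~\cite{Re} and the authors of~\cite{BCHL}, we turn proper vertex-colorings into an edge-coloring.
We do so by the standard device of labeling vertices with points of a grid, taken level by level (see, for instance, P\'erez-Gim\'enez, Pra\l at, and West~\cite{PPW}).
The argument of~\cite{BCHL} treats vertices of high and low degree separately.
We cut the graph into intervals instead, so that one rule colors all the edges and there is no parameter to optimize.

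The last two sections record consequences for the other problems studied in~\cite{BCHL}; they are not needed for Theorem~\ref{thm:main}.
Section~\ref{sec:vertex} concerns vertex-colorings, for which the bound in~\cite{BCHL} is $se^{O(\log b\sqrt{\log s})}$.

\begin{theorem}
	\label{thm:vertex}
	For all $b,s\ge2$, some ordered graph with $O(b^2s\log b\log(bs))$ edges has a monochromatic $P_s$ under every coloring of its vertices with $b$ colors.
\end{theorem}

Section~\ref{sec:multi} concerns $\tilde r(P_n;q)$, the least size of an ordered graph that has a monochromatic $P_n$ under every coloring of its edges with $q$ colors.
For each fixed $q$, the following sharpens the corresponding estimates in~\cite{BCHL}.

\begin{theorem}
	\label{thm:multi}
	There is an absolute constant $C>0$ such that, whenever $n,q\ge2$,
	\[
		\frac{n^{2q-1}}{2q}\le\tilde r(P_n;q)\le Cq^2n^{2q-1}(\log n)^2.
	\]
\end{theorem}

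We use natural logarithms and write $[n]=\{1,\dots,n\}$.
An \emph{interval} is a possibly empty set of consecutive vertices, and $G[A]$ is the subgraph of $G$ induced by $A$.

\section{Proof of the Upper Bound of Theorem~\ref{thm:main}}
\label{sec:upper}

Let $r,s\ge2$; the two lemmas below do not require $r\le s$. Put
\[
	n=3rs\quad\text{and}\quad K=9r\log(12r).
\]
Given $S\subseteq[n]$, call an interval $I\subseteq[n]$ \emph{$S$-dense} if $|S\cap I|>\frac{|I|}{3r}$.
In a graph on $[n]$, we say that a vertex $v$ \emph{misses} $S$ if there is an $S$-dense interval $I$ ending at $v-1$ such that $v$ has no neighbor in $S\cap I$.

\begin{lemma}
	\label{lemma:random}
	There is a graph $G$ on $[n]$ with at most $2Kn\log n$ edges and the following property: if a set of $3s$ vertices is partitioned into $S$ and $T$, and every vertex of $T$ misses $S$, then $|T|<s$.
\end{lemma}

\begin{proof}
Join each pair $u<v$ independently with probability $1-e^{-K/(v-u)}\le\frac{K}{v-u}$.
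The expected number of edges is at most $\sum_{d=1}^{n}(n-d)\frac Kd=Kn\sum_{d=2}^n\frac1d\le Kn\log n$.
By Markov's inequality, the bound on the number of edges fails with probability at most $\frac12$.

Fix $S$ and $T$, and let $v\in T$.
If no $S$-dense interval ends at $v-1$, then $v$ cannot miss $S$.
Otherwise, let $I$ be the shortest such interval.
It is contained in all the others, so $v$ misses $S$ exactly when it has no neighbor in $S\cap I$.
Since $v-u\le|I|$ for all $u\in I$, this has probability
\[
	\prod_{u\in S\cap I}e^{-K/(v-u)}\le e^{-K|S\cap I|/|I|}\le e^{-K/(3r)}=(12r)^{-3}.
\]
These events are independent for different $v\in T$, because the event for $v$ involves only pairs whose larger element is $v$.
Summing over all choices of $S$ and $T$ with $|T|\ge s$, we see that the property fails with probability at most
\[
	\binom{3rs}{3s}2^{3s}(12r)^{-3s}\le\left(\frac{2er}{12r}\right)^{3s}<\frac12.
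\]
Hence some outcome meets both requirements.
\end{proof}

\begin{lemma}
	\label{lemma:path}
	In the graph $G$ of Lemma~\ref{lemma:random}, every set $A$ of $3s$ vertices spans a $P_s$.
\end{lemma}

\begin{proof}
Start with $S=T=\emptyset$ and go through $A$ in increasing order.
Add each vertex to $T$ if it misses the current set $S$, and to $S$ otherwise.
Whether $v$ misses $S$ depends only on the elements of $S$ smaller than $v$.
So at the end, every vertex of $T$ misses $S$, and no vertex of $S$ does.
In particular, $|S|>2s$ by Lemma~\ref{lemma:random}.

Now start at $v_1=\max S$ and repeatedly step to the nearest earlier neighbor in $S$, until there is none.
This gives a path $v_1>v_2>\dots>v_m$.
Set $v_{m+1}=0$, and for $i\in[m]$ let $I_i$ be the interval strictly between $v_{i+1}$ and $v_i$.
The vertex $v_i$ has no neighbor in $S\cap I_i$ and does not miss $S$, so $I_i$ is not $S$-dense.
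The intervals $I_i$ are disjoint and cover the vertices of $S$ outside the path. Therefore
\[
	2s<|S|=m+\sum_{i=1}^m|S\cap I_i|\le m+\frac{n}{3r}=m+s.
\]
Thus $m\ge s+1$, and the path, read from left to right, contains a $P_s$.
\end{proof}

To finish, suppose that the edges of $G$ are colored red and blue with no red $P_r$.
Label each vertex with the number of edges in a longest red ordered path ending there.
The labels lie in $\{0,\dots,r-1\}$, so some set $A$ of $n/r=3s$ vertices has a common label.
Labels strictly increase along red edges, so $G[A]$ is entirely blue, and Lemma~\ref{lemma:path} gives a blue $P_s$. Hence
\begin{equation}\label{eq:upper}
	\tilde r(P_r,P_s)\le|E(G)|\le54\,r^2s\log(12r)\log(3rs).
\end{equation}
When $2\le r\le s$, we have $12r\le r^5$ and $3rs\le s^4$, so the upper bound of Theorem~\ref{thm:main} holds with $C=1080$.

\section{Proof of the Lower Bound of Theorem~\ref{thm:main}}
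\label{sec:lower}

We use the familiar fact that a graph with no proper $d$-coloring has at least $\binom{d+1}2$ edges.
Indeed, in a proper coloring with the fewest colors, every two color classes are joined by an edge.

\begin{proof}[Proof of the Lower Bound of Theorem~\ref{thm:main}]
Let $G$ be an ordered graph in which every red-blue edge-coloring has a red $P_r$ or a blue $P_s$.
Split the grid $[r]\times[s]$ into the levels $D_k=\{(x,y):x+y=k+1\}$, where $1\le k\le r+s-1$.
For each $k$ in turn, let $V_k$ be the longest initial interval of the still unlabeled vertices that induces a $|D_k|$-colorable graph.
Label $V_k$ with points of $D_k$ so that adjacent vertices get different labels.

Suppose that every vertex receives a label.
If $u<v$ are adjacent, with labels $(x,y)$ and $(x',y')$ respectively, then these labels differ and $x+y\le x'+y'$.
Hence $x<x'$ or $y<y'$.
Color $uv$ red if $x<x'$, and blue otherwise.
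The first coordinate strictly increases along red ordered paths, and the second along blue ones, so there is no red $P_r$ and no blue $P_s$, a contradiction.

So some vertex is left unlabeled, and each $V_k$ is immediately followed by a vertex $w_k$.
By the maximality of $V_k$, the graph $G[V_k\cup\{w_k\}]$ is not $|D_k|$-colorable.
Thus at least $\binom{|D_k|+1}2$ edges have their smaller endpoint in $V_k$, and
\begin{equation}\label{eq:levels}
	|E(G)|\ge\sum_k\binom{|D_k|+1}{2}.
\end{equation}
There are $s-r+1$ levels of size $r$ and two levels of each size $1,\dots,r-1$. The sum therefore equals
\[
	(s-r+1)\binom{r+1}2+2\binom{r+1}3=\binom{r+1}2\left(s-\frac{r-1}3\right)\ge\frac13r^2s.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:vertex}}
\label{sec:vertex}

Take the graph of Lemma~\ref{lemma:random} with $r=b$.
It has $3bs$ vertices and, by~\eqref{eq:upper}, $O(b^2s\log b\log(bs))$ edges.
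Any $b$-coloring of its vertices has a class of size at least $3s$, and this class spans a $P_s$ by Lemma~\ref{lemma:path}.

\section{Proof of Theorem~\ref{thm:multi}}
\label{sec:multi}

For the upper bound, take the graph of Theorem~\ref{thm:vertex} with $b=n^{q-1}$ and $s=n$, which has $O(q^2n^{2q-1}(\log n)^2)$ edges.
Consider a $q$-coloring of its edges with no $P_n$ in any of the first $q-1$ colors.
Give each vertex the vector in $\{0,\dots,n-1\}^{q-1}$ whose $i$th entry is the length of a longest ordered path of color $i$ ending there.
By Theorem~\ref{thm:vertex}, there is a $P_n$ whose vertices all have the same vector, and its edges must all have color $q$.

For the lower bound, run the labeling procedure of Section~\ref{sec:lower} on the grid $[n]^q$, split into levels $D_k$ by coordinate sum.
If every vertex receives a label, then some coordinate increases along each edge, and coloring the edge with the index of such a coordinate avoids a monochromatic $P_n$.
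So any graph $G$ that forces a monochromatic $P_n$ satisfies~\eqref{eq:levels}.
There are at most $qn$ levels, and their sizes sum to $n^q$. By the Cauchy--Schwarz inequality,
\[
	|E(G)|\ge\frac12\sum_k|D_k|^2\ge\frac{n^{2q}}{2qn}=\frac{n^{2q-1}}{2q}.
\]

\end{document}
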